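\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title[The end of the Rabinowitz branch]{On the end of the Rabinowitz branch of the equation $-\Delta u=\mu|x|^{2\alpha}e^u$ in dimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

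\begin{abstract}
For all odd integers $1\le m\le N$ we construct a smooth simply connected planar domain on which the branch of the Gelfand problem issuing from the trivial solution is a simple curve with exactly $N$ bending points, which ends by blowing up at exactly $m$ points. For $m\ge3$ the minimal solutions are therefore not connected to any family blowing up at a single point. This settles in the negative the connectivity problem studied by Suzuki and Nagasaki. The same diagrams occur with singular sources of any prescribed orders. They also occur on every given smooth simply connected domain, the disk included, for suitably placed positive sources.
\end{abstract}

\maketitle

\section{Introduction}

Given a smooth bounded simply connected domain $\Omega\subset\R^2$, we study the Gelfand problem
\begin{equation}\tag{$L_\mu$}\label{eq:L}
\begin{cases}
-\Delta u=\mu h(x)e^u&\text{in }\Omega,\\
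u=0&\text{on }\p\Omega.
\end{cases}
\end{equation}
The weight is either $h=|x|^{2\alpha}$ with $\alpha>-1$, or
\begin{equation}\label{eq:h}
h=\exp\Big(-4\pi\sum_{j=1}^n\alpha_jG_\Omega(\cdot,p_j)\Big),\qquad \alpha_j>-1,
\end{equation}
where $p_1,\dots,p_n\in\Omega$ are distinct and $G_\Omega$ is the Dirichlet Green function. The regular problem $h\equiv1$ is included. We denote by $\Gamma$ the Rabinowitz continuum \cite{Ra}, that is, the connected component of $(0,0)$ in the set of solutions $(\mu,u)\in\R\times C(\overline\Omega)$.

On the disk with $h\equiv1$, the parameter increases along the minimal solutions up to an extremal value $\mu^*$. The branch then bends and returns to $\mu=0$, while the solutions blow up at the center. Solutions blowing up at one point were constructed on other simply connected domains by Weston \cite{We} and Moseley \cite{Mo}. Suzuki and Nagasaki \cite{SN}, see also \cite{Su}, took up the problem of connecting them to the minimal solutions.

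All the answers known to us are positive. They cover domains close to a disk \cite{SN,Su}, domains which are symmetric and convex in two orthogonal directions \cite{HK}, and domains of first kind \cite{CLMP}, on which no solution has mass $\lambda=\mu\int_\Omega he^u$ equal to $8\pi$. For the last class, Bartolucci and Jevnikar \cite{BJ} proved that $\Gamma$ bends once and ends with a one-point blow-up. Bartolucci, Jevnikar and Wu \cite{BJW} obtained the same diagram in the presence of positive singular sources.

Other domains may carry many more solutions. Dumbbell shapes produce multiplicity and further bends \cite{Da,MS}, and solutions may blow up at several points \cite{NS,BP,EGP,dPKM}. These results do not tell where $\Gamma$ ends. Solutions blowing up at one point exist on every domain \cite{EGP,dPKM}, and the Morse index is one just after the first bend, so it is natural to expect that $\Gamma$ always reaches them. As far as we know this has remained open. We show that it is false, and we prescribe both the number of bends and the number of blow-up points.

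\begin{dfn}\label{def:type}
$\Gamma$ is of type $(N,m)$ if $\Gamma\cap\{\mu\ge0\}$ is a simple smooth curve $(\mu(s),u(s))$, $s\in[0,\infty)$, starting at $(0,0)$ and such that:
\begin{enumerate}
\item the operator $-\Delta-\mu he^u$ is invertible except at exactly $N$ values of $s$, the bending points, where its kernel is one-dimensional and $\mu'=0\neq\mu''$;
\item as $s\to\infty$ we have $\mu\to0$ and $\mu he^u\rightharpoonup8\pi\sum_{k=1}^m\delta_{\xi_k}$, where $\xi_1,\dots,\xi_m$ are distinct points of $\Omega$ near which $h$ is smooth and positive.
\end{enumerate}
\end{dfn}

\begin{rmk}\label{rem:nec}
If $\Gamma$ is of type $(N,m)$, then $N$ is odd and $m\le N$. Indeed, $\mu$ increases at the beginning and decreases at the end. Moreover, the Morse index starts from zero and changes by at most one at each bending point, while each blow-up point eventually carries its own negative direction, because the entire Liouville bubble is unstable.
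\end{rmk}

For odd $m$ there is no other restriction.

\begin{thm}\label{thm1}
Let $1\le m\le N$ be odd integers.
\begin{enumerate}
\item There is a smooth bounded simply connected domain $\Omega$ on which, for $h\equiv1$, $\Gamma$ is of type $(N,m)$. This property is stable under small perturbations of $\Omega$.
\item Given any $\alpha_1,\dots,\alpha_n>-1$, there are points $p_j\in\Omega$ such that the same holds for the weight \eqref{eq:h}.
\item Given any $\alpha>-1$, the same holds for $h=|x|^{2\alpha}$ on a suitable smooth bounded simply connected domain containing the origin.
\end{enumerate}
\end{thm}

For $m\ge3$, no sequence in $\Gamma$ blows up at a single point, so the one-point blow-up solutions lie on other components of the solution set. Along $\Gamma$ the mass tends to $8\pi m$. Hence the mean field equation has solutions of every mass below $8\pi m$ on a single curve without secondary bifurcations.

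In the singular setting of \cite{BJW} there is no need to choose the domain.

\begin{thm}\label{thm2}
Let $\Omega$ be any smooth bounded simply connected domain, let $\alpha>0$, and let $1\le m\le N$ be odd. There are $n$ and distinct points $p_1,\dots,p_n\in\Omega$ such that, for the weight \eqref{eq:h} with $\alpha_1=\dots=\alpha_n=\alpha$, $\Gamma$ is of type $(N,m)$.
\end{thm}

\begin{rmk}
The first kind assumption of \cite{BJW} thus cannot be replaced by any condition on the shape of $\Omega$ alone. We do not know whether $m$ can be even: in our construction, blow-up points are added in pairs.
\end{rmk}

The idea is to connect several domains with the same extremal parameter, the lobes, to a small hub through narrow windows. Near $\mu^*$ the problem reduces to a system of quadratic equations, one for each lobe, and the branch leaves this region with some lobes on their non-minimal part. The main point is a system of four equations in which two lobes act as gates, each opened or closed by the state of the other. All the couplings are symmetric and nonnegative. Nevertheless the effective interaction of the two gates changes sign along the branch, since it is partly transmitted by an unstable lobe. This forces both gates to the non-minimal state.

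Finite-dimensional reductions on dumbbells go back to \cite{HV}, see also \cite{Da}, and labeling solutions by the states of weakly coupled units is familiar from \cite{MA}. We use the convergence of planar domains of \v Sver\'ak \cite{Sv}, and we treat blow-up by the Liouville formula, as in \cite{We,BP}. Nondegeneracy of blow-up solutions on a fixed domain is proved in \cite{GOS}. We need it uniformly in the domain, so we include a proof.

In Section \ref{sec:prelim} we show that a whole branch, its blow-up end included, is stable under rough perturbations of the domain. Section \ref{sec:glue} contains the gluing construction. In Section \ref{sec:diagram} we solve the quadratic systems and prove the theorems.

\section{Preliminaries and notations}\label{sec:prelim}

\subsection{Varying the domain}
We identify $\R^2$ with $\C$. Fix $q>1$ such that $q\alpha>-1$ for all the orders $\alpha$ under consideration, and a ball $\cB$, which is enlarged whenever needed. Let $\cO$ be the family of open subsets of $\cB$ whose complement in $\C$ is connected. These sets may be disconnected or nonsmooth. We write $\Omega_j\to\Omega$ if $\dist(\cdot,\C\setminus\Omega_j)\to\dist(\cdot,\C\setminus\Omega)$ uniformly. Let $\cG_\Omega f\in H^1_0(\Omega)$ be the solution of $-\Delta u=f$, extended by zero.

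\begin{lemma}\label{lem:green}
There is $\beta\in(0,1)$ such that the operators $\cG_\Omega\colon L^q(\cB)\to X:=C^\beta(\overline\cB)$ are compact and depend continuously on $\Omega\in\cO$ in the operator norm.
\end{lemma}

\begin{proof}
Every circle centered at $z\in\p\Omega$ meets $\C\setminus\Omega$. Beurling's projection theorem and the maximum principle then give an absolute $\vartheta<1$ such that
\[
\sup_{B_r(z)}|\cG_\Omega f|\le\vartheta\sup_{B_{2r}(z)}|\cG_\Omega f|+Cr^{2-2/q}\|f\|_{q}.
\]
Iteration and interior estimates yield $\|\cG_\Omega f\|_{C^{\beta'}}\le C\|f\|_q$, with $\beta'>0$ and $C$ independent of $\Omega$. Take $\beta<\beta'$. If $\Omega_j\to\Omega$ and $f_j\rightharpoonup f$, every limit in $X$ of a subsequence of $\cG_{\Omega_j}f_j$ solves $-\Delta u=f$ in $\Omega$ and vanishes outside. It equals $\cG_\Omega f$ by the maximum principle. Since $L^q$ is reflexive, this proves norm convergence.
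\end{proof}

For $0\le h\in L^q(\cB)$, problem \eqref{eq:L} reads
\[
\cF(\mu,u):=u-\cG_\Omega(\mu he^u)=0,\qquad u\in X.
\]
The map $\cF$ is smooth jointly in $(\mu,u,h,\cG_\Omega)$. Its derivative $D_u\cF$ is a compact perturbation of the identity, with the same kernel as $-\Delta-\mu he^u$.

A \emph{regular curve} is a smooth curve of zeros of $\cF$ with nonvanishing velocity, along which $D\cF$ is onto and $\mu$ has only nondegenerate critical points. We call these its bending points. The implicit function theorem gives two facts.
\begin{itemize}
\item[(R1)] Near each point of a regular curve there are no other solutions. The operator $D_u\cF$ is invertible except at the bending points, where the tangent spans its kernel.
\item[(R2)] A compact regular arc whose endpoints are not bending points persists under $C^2$-small perturbations of $\cF$. The new arc is $C^2$-close to the old one, has the same number of bending points, and can be taken to end at the same values of $\mu$.
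\end{itemize}
We use the same language for finite systems of equations, and with $t=-\log\mu$ in place of $\mu$.

\subsection{Blow-up ends}
Let $U_1,\dots,U_m$ be disks with disjoint closures contained in $\Omega$, and assume that $\log h$ is harmonic near each $\overline U_k$. Another such pair $(\Omega',h')$ is \emph{close} to $(\Omega,h)$ if $\Omega'$ is close to $\Omega$, $h'$ is close to $h$ in $L^q$, and $\log h'$ is close to $\log h$ in each $C^1(\overline U_k)$.

Let $\xi_k\in U_k$ and let $H_k\in C^\beta(\overline U_k)$ be harmonic. Take the holomorphic function $E$ with $|E|^2=he^{H_k}$ which is positive at the center of $U_k$, and put
\begin{align*}
Y(z)&=-E(\xi_k)+(z-\xi_k)\int_{\xi_k}^z\frac{E(w)-E(\xi_k)-E'(\xi_k)(w-\xi_k)}{(w-\xi_k)^2}\,dw,\\
S_k(z)&=-2\log\Big(|z-\xi_k|^2+\frac\mu8|Y(z)|^2\Big).
\end{align*}
If
\begin{equation}\label{eq:res}
\nabla(H_k+\log h)(\xi_k)=0,
\end{equation}
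then $E'(\xi_k)=0$, so $g=Y/(z-\xi_k)$ satisfies $g'=E/(z-\xi_k)^2$. The Liouville formula then gives, for $\mu>0$,
\begin{equation}\label{eq:liou}
-\Delta S_k=\frac{\mu|g'|^2}{(1+\frac\mu8|g|^2)^2}=\mu he^{H_k+S_k}\quad\text{in }U_k.
\end{equation}
For $\xi=(\xi_1,\dots,\xi_m)$ set
\[
u^\xi=8\pi\sum_lG_\Omega(\cdot,\xi_l),\quad H_k^\xi=u^\xi+4\log|z-\xi_k|,\quad
\Theta(\xi)=\big(\nabla(H^\xi_k+\log h)(\xi_k)\big)_{k}.
\]

\begin{dfn}
Let $\xi^0$ be a nondegenerate zero of $\Theta$. A tail with $m$ peaks at $\xi^0$ is a family of solutions $u_\mu$, $0<\mu\le\mu_0$, of the form $H_k+S_k$ in each $U_k$, with \eqref{eq:res}, such that, as $\mu\to0$, $\xi\to\xi^0$, $H_k\to H_k^{\xi^0}$ in $C^\beta(\overline U_k)$, and $u_\mu\to u^{\xi^0}$ uniformly outside the disks.
\end{dfn}

By \eqref{eq:liou}, along a tail $\mu he^{u_\mu}\rightharpoonup8\pi\sum_k\delta_{\xi^0_k}$. Similarities of the plane map tails to tails.

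\begin{lemma}\label{lem:tail}
Let $\xi^0$ be a nondegenerate zero of $\Theta$. There is $\mu_0>0$ such that every pair close to $(\Omega,h)$ has a tail with $m$ peaks, defined and smooth on $(0,\mu_0]$, and consisting of nondegenerate solutions. For fixed $\mu$, the solution $u_\mu$ depends continuously on the pair. Any tail of $(\Omega,h)$ at $\xi^0$ agrees with this one for small $\mu$.
\end{lemma}

\begin{proof}
Choose $\chi_k\in C_c^\infty(U_k)$ equal to $1$ near $\xi^0_k$. For $v\in X$ and an auxiliary source $f\in L^q$, define
\[
\cR=\begin{cases}
(1-\chi_k)\mu he^{H_k+S_k}+2\nabla\chi_k\cdot\nabla S_k+S_k\Delta\chi_k&\text{in }U_k,\\
\mu he^v+f&\text{outside the disks}.
\end{cases}
\]
Consider the following system for $(v,H,\xi)$:
\begin{equation}\label{eq:chart}
v=\cG_\Omega\cR,\qquad H_k+S_k=v\ \text{ on }\p U_k,\qquad \nabla(H_k+\log h)(\xi_k)=0.
\end{equation}
Harmonic extension and conjugation are bounded in $C^\beta$, and $S_k$ is only used away from $\xi_k$. Hence \eqref{eq:chart} is smooth in the unknowns and in the data, also at $\mu=0$.

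If \eqref{eq:chart} holds with $\mu>0$, then $u=v+\sum\chi_kS_k$ satisfies $\Delta u=\Delta S_k$ in $U_k$, by \eqref{eq:liou}. Thus $u=H_k+S_k$ in $U_k$, and $u$ solves \eqref{eq:L} with the extra source $f$ outside the disks. Conversely, a tail gives solutions of \eqref{eq:chart} with $f=0$ which converge as $\mu\to0$.

For $\mu=0$ and $f=0$, the first two equations form a triangular linear system for $(v,H)$, whose solution gives $u=u^\xi$ and $H_k=H_k^\xi$. The last one becomes $\Theta(\xi)=0$. So the linearization of \eqref{eq:chart} is invertible exactly when the zero of $\Theta$ is nondegenerate. By Lemma \ref{lem:green}, the implicit function theorem yields all the claims except the nondegeneracy of $u_\mu$.

For this, fix $\mu\in(0,\mu_0]$ and differentiate with respect to $f$. We find that $(-\Delta-\mu he^{u_\mu})w=f$ is solvable in $H^1_0$ for every smooth $f$ supported in the part of the domain outside the closed disks. An element of the kernel is orthogonal to all such $f$, so it vanishes outside the disks. By unique continuation it vanishes identically.
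\end{proof}

\subsection{Stable classes of domains}
We write $(\Omega,h)\in\cC(N,m)$ if there is a regular curve which starts at $(0,0)$ with $\mu$ increasing, has $N$ bending points, and ends with a tail with $m$ peaks. If $h\equiv1$ we simply write $\Omega\in\cC(N,m)$.

In this case $\Gamma$ is of type $(N,m)$. Indeed, for $\mu\le0$ the solution of \eqref{eq:L} is unique and nondegenerate. Together with our curve, these solutions form a connected subset of the solution set. It is open by (R1), and closed since $\|u_\mu\|_\infty\to\infty$ on the tail. So it equals $\Gamma$. The curve is simple because $\Gamma$ is a noncompact one-dimensional manifold.

\begin{lemma}\label{lem:stab}
A regular curve made of a compact arc and a tail, and not starting at a bending point, persists for all close pairs, with the same numbers of bending points and of peaks. In particular, the classes $\cC(N,m)$ are open.
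\end{lemma}

\begin{proof}
Cut the curve at a small $\mu_0$ on the tail. Apply (R2) and Lemma \ref{lem:green} to the compact part, and Lemma \ref{lem:tail} to the rest. The two perturbed pieces match at $\mu_0$, by local uniqueness near the nondegenerate solution $u_{\mu_0}$.
\end{proof}

Let $\Omega\in\cC(N,m)$ be connected. Before the first bending point $(\mu^*,u^*)$ the solutions are strictly stable and increase with $\mu$. We call them the \emph{lower branch}, and we call the part after this point the \emph{upper branch}. At $(\mu^*,u^*)$ the kernel is spanned by some $\phi>0$. With $V=\mu^*e^{u^*}$, every solution satisfies
\[
\int_\Omega\phi\,\big(\mu e^u-V-V(u-u^*)\big)=0.
\]
By strict convexity of the exponential, every solution other than $(\mu^*,u^*)$ has $\mu<\mu^*$. We normalize $\phi$ and define the \emph{inertia} $M$ of $\Omega$ by
\begin{equation}\label{eq:M}
M=\int_\Omega V\phi=\frac12\int_\Omega V\phi^3.
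\end{equation}
For an arbitrary normalization, $M=\sqrt2\,(\int V\phi)^{3/2}(\int V\phi^3)^{-1/2}$. The inertia is invariant under similarities. By (R2), both $\mu^*$ and $M$ depend continuously on $\Omega$.

\begin{lemma}\label{lem:disk}
The unit disk belongs to $\cC(1,1)$.
\end{lemma}

\begin{proof}
The curve is $u=-2\log(1-s+s|z|^2)$, $\mu=8s(1-s)$, for $0\le s<1$. In the Fourier mode $j\ge0$, the bounded solution of the linearized equation is
\[
|z|^j\Big(j+\frac{1-s-s|z|^2}{1-s+s|z|^2}\Big).
\]
Its boundary value $j+1-2s$ vanishes only for $j=0$ and $s=1/2$. There $D\cF$ is onto, because $\int e^u\phi\ne0$. Finally, $\Theta(\xi)=-4\xi/(1-|\xi|^2)$, and for $s\to1$ we have a tail with $\xi=0$ and $H=-2\log s$.
\end{proof}

\section{The gluing construction}\label{sec:glue}

\subsection{The quadratic system}
Let $M_i>0$, $a_i\in\R$, and let $(c_{ij})$ be a symmetric $k\times k$ matrix with zero diagonal. Consider
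\begin{equation}\label{eq:model}
M_i(t+a_i-x_i^2)-\sum_{j}c_{ij}x_j=0,\qquad i=1,\dots,k.
\end{equation}
For $I\subset\{1,\dots,k\}$, let $\sigma^I_i=1$ if $i\in I$ and $\sigma^I_i=-1$ otherwise. Divide \eqref{eq:model} by $M_it$. We see that, for $t\ge T$, there is exactly one solution with $|x/\sqrt t-\sigma^I|_\infty<1/2$, and that it is nondegenerate. Here $T$ depends only on $k$ and on a bound for $a_i$ and $c_{ij}/M_i$. Call this curve of solutions $\cE_I$.

We say that \eqref{eq:model} is of \emph{type} $(N_0,I)$ if a regular curve with $N_0$ bending points comes in from $t=+\infty$ along $\cE_\emptyset$ and goes out along $\cE_I$. By (R2), this is an open condition on the coefficients.

We now describe the couplings that we can realize. Fix a smooth convex domain $P$ in the lower half-plane, the \emph{hub}, whose boundary contains an open segment $J$ of the real axis. After shrinking $P$, it carries a curve of strictly stable solutions for $0\le\mu\le1$, with $h\equiv1$. Let $V_P=e^{u}$ for the one at $\mu=1$. If $\Pi_0$ is the Poisson kernel of $P$, the Poisson kernel of $-\Delta-V_P$ is
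\[
\Pi(\cdot,o)=\Pi_0(\cdot,o)+(-\Delta-V_P)^{-1}\big(V_P\,\Pi_0(\cdot,o)\big).
\]
Strict stability gives $\Pi\ge\Pi_0$. For distinct $o,o'\in J$, let $K(o,o')$ be the inner normal derivative of $\Pi(\cdot,o)$ at $o'$. The function $K$ is symmetric, continuous and positive. Since $\Pi\ge\Pi_0$, it tends to $+\infty$ as $o'\to o$.

We call $(c_{ij})$ \emph{attainable} if it is a limit of matrices with off-diagonal entries $\kappa_i\kappa_jK(o_i,o_j)$, where $\kappa_i>0$ and the points $o_i\in J$ are distinct.

\begin{lemma}\label{lem:att}
For $k=2$, every $c_{12}>0$ is attainable. For $k=4$, every matrix with $c_{12},c_{13},c_{14},c_{34}>0$ and $c_{23}=c_{24}=0$ is attainable.
\end{lemma}

\begin{proof}
The first claim is clear. For the second, write $K_{ij}=K(o_i,o_j)$ and choose
\[
\kappa_1^2=\frac{c_{13}c_{14}}{c_{34}}\,\frac{K_{34}}{K_{13}K_{14}},\qquad
\kappa_j=\frac{c_{1j}}{\kappa_1K_{1j}}\quad(j=2,3,4).
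\]
This matches the four positive entries. Let $o_4\to o_3$, with the other points fixed. Then $\kappa_1\to\infty$ and $\kappa_2,\kappa_3,\kappa_4\to0$, so the two remaining entries tend to zero.
\end{proof}

\subsection{From the quadratic system to the equation}

\begin{prop}\label{prop:glue}
Let $D_i\in\cC(N_i,m_i)$, $i=1,\dots,k$, be smooth simply connected domains with inertias $M_i$. Assume that $(c_{ij})$ is attainable, that \eqref{eq:model} is of type $(N_0,I)$ with $I\ne\emptyset$, and that $N_i>1$ for at most one $i\in I$. Then there are smooth simply connected domains in
\[
\cC\Big(N_0+\sum_{i\in I}(N_i-1),\ \sum_{i\in I}m_i\Big).
\]
If the tangent at the first bending point of \eqref{eq:model} is $(0,v)$ with all $v_i>0$, their inertia can be taken arbitrarily close to
\begin{equation}\label{eq:newM}
\Big(\sum_iM_iv_i\Big)^{3/2}\Big(\sum_iM_iv_i^3\Big)^{-1/2}.
\end{equation}
\end{prop}

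\begin{proof}
\textbf{Step 1.} \emph{The domain.} Since the type of \eqref{eq:model} is an open condition, we may assume that $c_{ij}=\kappa_i\kappa_jK(o_i,o_j)$ for $i\ne j$. Scale the $D_i$ so that $\mu^*(D_i)=1$, and place them in the upper half-plane with disjoint closures. Join each $D_i$ to $o_i$ by an arc, the arcs being disjoint, and thicken each arc to a thin channel ending on $J$.

As the channels shrink, the new domains converge to the old ones. By Lemma \ref{lem:stab} they stay in the same classes, and $\mu^*$ and $M_i$ change arbitrarily little. A small dilation about $o_i$ restores $\mu^*=1$. We may thus assume that the $D_i$ are smooth, lie in the upper half-plane, have disjoint closures, and that $\p D_i$ contains a neighborhood of $o_i$ in $J$.

Let $\phi_i$ be the function in \eqref{eq:M} for $D_i$, extended by zero. Its inner normal derivative $\ell_i$ at $o_i$ is positive. Define $d_i>0$ by $\frac\pi4\ell_id_i^2=\kappa_i$. For small $\eps\ge0$ and $\rho\in\R^k$, put
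\begin{gather*}
D_i^\rho=o_i+e^{\rho_i}(D_i-o_i),\qquad\gamma_i=(o_i-\eps d_i,o_i+\eps d_i)\subset J,\\
\Omega_{\eps,\rho}=P\cup\bigcup_i(D_i^\rho\cup\gamma_i).
\end{gather*}
These sets belong to $\cO$ and depend continuously on $(\eps,\rho)$. They are connected and simply connected for $\eps>0$. The set $\Omega_0:=\Omega_{0,0}$ is the disjoint union of $P$ and the $D_i$.

\medskip
\textbf{Step 2.} \emph{Reduction.} Let $u^*$ be the solution on $\Omega_0$ with $\mu=1$ which is at the first bending point in each $D_i$ and is the stable one in $P$. Its linearization is nonnegative, with kernel spanned by the $\phi_i$. Choose $0\le\zeta_i\in C_c^\infty(D_i)$ with $\int\zeta_i\phi_i=1$, and consider
\begin{equation}\label{eq:LS}
u=\cG_\Omega\Big(e^{u-t}+\sum_i\Phi_i\zeta_i\Big),\qquad\int\zeta_i(u-u^*)=x_i.
\end{equation}
At $\Omega=\Omega_0$, $t=0$, $x=0$, the linearization in $(u,\Phi)$ is Fredholm of index zero. It is injective, as one sees by testing with the $\phi_i$. So, for $\Omega$ near $\Omega_0$ and $(t,x)$ in a fixed neighborhood of zero, \eqref{eq:LS} defines smooth functions $u(t,x)$ and $\Phi(t,x)$, all of whose derivatives depend continuously on $\Omega$.

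The solutions of \eqref{eq:L} near $(1,u^*)$, with $\mu=e^{-t}$, correspond to the zeros of $\Phi$. Regular curves and bending points correspond as well. On $\Omega_0$ we have $u=u^*+\sum x_i\phi_i+O(|t|+|x|^2)$. Testing with $\phi_i$ and using \eqref{eq:M}, we obtain there
\begin{equation}\label{eq:Phi0}
\Phi_i=M_i(t-x_i^2)+O(t^2+|t||x_i|+|x_i|^3).
\end{equation}

\medskip
\textbf{Step 3.} \emph{Choice of the dilations.} By \eqref{eq:Phi0} and the implicit function theorem, the $k$ equations $\p_{x_i}\Phi_i(0,x)=0$ have a unique small solution $x^0$, which depends continuously on $\Omega$. Set $\Psi_i=\Phi_i(0,x^0)$.

On $\Omega_{0,\rho}$ the function $\Phi_i$ depends only on $(t,x_i)$. It is strictly increasing in $t$ and strictly concave in $x_i$. The first bending point of $D_i^\rho$ lies at $t=2\rho_i$, so $\max_{x_i}\Phi_i(2\rho_i,x_i)=0$. Therefore $\Psi_i$ has the sign of $-\rho_i$.

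Put $\eta=\eps^4$ and fix a small $\bar\rho>0$. For small $\eps$, the function $\Psi_i-\eta^2M_ia_i$, computed on $\Omega_{\eps,\rho}$, still has opposite signs on the faces $\rho_i=\pm\bar\rho$ of the cube $[-\bar\rho,\bar\rho]^k$. The Poincar\'e--Miranda theorem gives a common zero of these $k$ functions. As $\bar\rho$ is arbitrary, we find $\rho(\eps)\to0$ such that, on $\Omega_\eps:=\Omega_{\eps,\rho(\eps)}$,
\begin{equation}\label{eq:tune}
\Phi_i(0,x^0)=\eta^2M_ia_i,\qquad\p_{x_i}\Phi_i(0,x^0)=0,\qquad x^0\to0.
\end{equation}

\medskip
\textbf{Step 4.} \emph{We claim that}
\begin{equation}\label{eq:coupling}
\p_{x_j}\Phi_i(0,x^0)=-\eta\,(c_{ij}+o(1))\qquad\text{for }i\ne j.
\end{equation}
Let $V=e^{u(0,x^0)}$, which tends uniformly to $e^{u^*}$, and set
\[
Q(w,\varphi)=\int(\nabla w\cdot\nabla\varphi-Vw\varphi),\qquad
Z=\Big\{\varphi\in H^1_0(\Omega_\eps):\int\zeta_l\varphi=0\ \text{for all }l\Big\}.
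\]
Uniformly for small $\eps$ and $\varphi\in Z$,
\begin{equation}\label{eq:coer}
Q(\varphi,\varphi)\ge c\|\nabla\varphi\|_2^2,\qquad\int_{\gamma_l}|\varphi|\le C\eps\|\nabla\varphi\|_2.
\end{equation}
If the first bound failed, a weak limit would give a nonzero $\varphi\in H^1_0(\Omega_0)$, orthogonal to the $\zeta_l$, on which the limit form is nonpositive. This is impossible by Step 2. The second bound follows by scaling from the trace and Poincar\'e inequalities, since $\varphi$ vanishes on the real axis next to $\gamma_l$.

Let $w_i^0$, $w_i^1$, $w_i$ minimize $Q(w,w)$ under the constraints $\int\zeta_lw=\delta_{il}$, respectively in
\[
H^1_0(D_i^\rho),\qquad H^1_0(D_i^\rho\cup\gamma_i\cup P),\qquad H^1_0(\Omega_\eps).
\]
Differentiating \eqref{eq:LS} shows that $w_i=\p_{x_i}u$ and $\p_{x_j}\Phi_i=Q(w_i,w_j)$. We compute this quantity by opening one window at a time.

First, $w_i^0\to\phi_i$ in $H^1$, and in $C^1$ up to the real axis near $o_i$ by elliptic estimates. The difference $r=w_i^1-w_i^0$ belongs to $Z$ and satisfies
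\[
Q(r,\varphi)=\int_{\gamma_i}\varphi\,\p_\nu w_i^0\qquad\text{for }\varphi\in Z\cap H^1_0(D_i^\rho\cup\gamma_i\cup P),
\]
where $\nu$ is the inner normal of $D_i^\rho$. By \eqref{eq:coer}, $\|\nabla r\|_2\le C\eps$. So the functions $\eps^{-1}r(o_i+\eps z)$ have bounded Dirichlet integral. Any weak limit $W$ has finite Dirichlet integral and vanishes on $\R\setminus(-d_i,d_i)$. Outside this set, $-\Delta W$ is $\ell_i$ times the length measure on $(-d_i,d_i)$. This problem has at most one solution, by a cutoff argument and the Poincar\'e inequality on large circles. Hence
\[
W(z)=\frac{\ell_i}2\Big(\operatorname{Re}\sqrt{d_i^2-z^2}-|\operatorname{Im}z|\Big).
\]
The traces converge in $L^1(-d_i,d_i)$, and $w_i^1=r$ on $\gamma_i$. Thus
\begin{equation}\label{eq:window}
\eps^{-2}\int_{\gamma_i}w_i^1\to\frac\pi4\ell_id_i^2=\kappa_i,\qquad\int_{\gamma_i}|w_i^1|\le C\eps^2.
\end{equation}

Next, in $P$ the function $\eps^{-2}w_i^1$ solves $-\Delta w=Vw$, with boundary values supported in $\gamma_i$. By \eqref{eq:window}, the harmonic extension of these values tends to $\kappa_i\Pi_0(\cdot,o_i)$ in $L^{3/2}(P)$. The operator $-\Delta-V_P$ is invertible, so $\eps^{-2}w_i^1\to\kappa_i\Pi(\cdot,o_i)$. By boundary estimates, the convergence is in $C^1$ on $\overline P$ away from $o_i$. With $\nu$ now the inner normal of $P$, it follows that
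\[
\p_\nu w_i^1=\eps^2\big(\kappa_iK(o_i,o_j)+o(1)\big)\quad\text{on }\gamma_j,\qquad j\ne i.
\]
Integration by parts, \eqref{eq:window} and \eqref{eq:coer} now give, for $j\ne i$ and $\varphi\in Z$,
\begin{gather*}
Q(w_i^1,w_j^1)=-\int_{\gamma_j}w_j^1\,\p_\nu w_i^1=-\eps^4(c_{ij}+o(1)),\\
|Q(w_i^1,\varphi)|=\Big|\sum_{l\ne i}\int_{\gamma_l}\varphi\,\p_\nu w_i^1\Big|\le C\eps^3\|\nabla\varphi\|_2.
\end{gather*}

Finally, $w_j-w_j^1\in Z$, and $w_j$ is $Q$-orthogonal to $Z$. The last bound and \eqref{eq:coer} yield $\|\nabla(w_j-w_j^1)\|_2\le C\eps^3$. Therefore
\[
Q(w_i,w_j)=Q(w_i^1,w_j)=Q(w_i^1,w_j^1)+O(\eps^6),
\]
which proves \eqref{eq:coupling}.

\medskip
\textbf{Step 5.} \emph{The branch on $\Omega_\eps$.} We follow it through three ranges of $t$. We fix first a large $T$ and a small $t_0>0$, and then let $\eps\to0$.

\emph{Inner range.} By \eqref{eq:Phi0}, \eqref{eq:tune}, \eqref{eq:coupling} and Taylor's formula, the maps
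\[
(t,x)\mapsto\eta^{-2}\Phi(\eta^2t,x^0+\eta x)
\]
converge in $C^2_{\rm loc}$ to the left-hand side of \eqref{eq:model}. By (R2) we get a regular arc with $N_0$ bending points. Its endpoints lie at $t=T\eta^2$ and, after rescaling, are close to $\cE_\emptyset$ and $\cE_I$.

\emph{Intermediate range.} For $T\eta^2\le t\le t_0$ the same expansion gives
\[
t^{-1}\Phi_i(t,x^0+\sqrt t\,y)=M_i(1-y_i^2)+O\big(T^{-1/2}+t_0^{1/2}\big)+o(1)
\]
in $C^1$ with respect to $y$, for $|y|_\infty\le2$. So for each such $t$ there is exactly one zero with $|y-\sigma^\emptyset|_\infty<1/2$ and exactly one with $|y-\sigma^I|_\infty<1/2$. Both are nondegenerate. They continue the two ends of the inner arc up to $t=t_0$, without bending.

\emph{Outer range.} As $\eps\to0$, the two solutions at $t=t_0$ converge to nondegenerate solutions on $\Omega_0$. Since $\zeta_i\ge0$, negative values of $x_i$ correspond to the lower branch of $D_i$, and positive values to its upper branch.

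The first limit is thus stable in every component of $\Omega_0$. It is joined to $(0,0)$ by a regular arc without bending points.

The second limit is on the upper branch of $D_i$ for $i\in I$, and is stable in the other components. Each upper branch lies in $\{0<\mu<1\}$. Those with $N_i=1$, like the stable branches, are graphs over $\mu\in(0,1)$ of nondegenerate solutions. At most one upper branch is not a graph, and we use it to parametrize the others. We obtain a regular curve on $\Omega_0$ with $\sum_{I}(N_i-1)$ bending points. It ends with a tail with $\sum_Im_i$ peaks, because the map $\Theta$ of a disjoint union is the product of the maps of its components.

By (R2) and Lemma \ref{lem:stab}, both outer curves persist on $\Omega_\eps$. By local uniqueness they match the intermediate pieces at $t=t_0$. Hence $\Omega_\eps$ belongs to the required class.

\medskip
\textbf{Step 6.} \emph{Inertia and smoothing.} At the first bending point on $\Omega_\eps$, the kernel is spanned by $\sum_iv_i^\eps\p_{x_i}u$ with $v^\eps\to v$. This function tends uniformly to $\sum_iv_i\phi_i$, so the inertia tends to \eqref{eq:newM} by \eqref{eq:M}.

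Fix a small $\eps$. The images of the disks $\{|z|<r\}$ under a Riemann map onto $\Omega_\eps$ are smooth and simply connected, and they converge to $\Omega_\eps$ as $r\to1$. Lemma \ref{lem:stab} and the continuity of the inertia conclude the proof.
\end{proof}

\section{The bifurcation diagram}\label{sec:diagram}

\subsection{Two lobes}
We first show how to increase the inertia and how to add bends.

\begin{lemma}\label{lem:two}
Suppose that $\cC(N,m)$ contains a smooth simply connected domain. Then it contains such domains of arbitrarily large inertia, and $\cC(N+2,m)$ contains a smooth simply connected domain.
\end{lemma}

\begin{proof}
Take $k=2$ and $c_{12}=c>0$, which is attainable, and write $A=c/M_1$, $B=c/M_2$. Choose $a_1=0$ and $a_2=\delta^2+(B^2-A^2)/4$, with $\delta>0$ small. With unknowns $(x,y)$, system \eqref{eq:model} is equivalent to
\[
t=x^2+Ay,\qquad(y-A/2)^2=(x-B/2)^2+\delta^2.
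\]
The lower half of this hyperbola joins $\cE_\emptyset$ to $\cE_{\{1\}}$, and the derivative of the system is onto along it. In terms of $s=x-B/2$,
\begin{equation}\label{eq:two}
y=\frac A2-\sqrt{s^2+\delta^2},\qquad\frac{dt}{ds}=2s+B-\frac{As}{\sqrt{s^2+\delta^2}}.
\end{equation}
The function $dt/ds$ is strictly concave for $s<0$, strictly convex for $s>0$, positive at $s=0$, and tends to $\pm\infty$ as $s\to\pm\infty$. So it has exactly one negative zero, which is simple. As $\delta\to0$, this zero tends to $-(A+B)/2$, and the slope $dy/dx$ there tends to $1$.

If $M_1=M_2$, there is no positive zero, and the system is of type $(1,\{1\})$. Apply Proposition \ref{prop:glue} to two copies of a domain in $\cC(N,m)$ with inertia $M$. We get a domain in the same class with inertia as close as we wish to $2M$. Iterating proves the first claim.

If $M_2>M_1$, then $A>B$, and $dt/ds<0$ at $s=(A-B)/4$ for small $\delta$. So there are exactly two positive zeros, both simple, and the type is $(3,\{1\})$. By the first claim we can choose $D_1,D_2\in\cC(N,m)$ with $M_2>M_1$. Proposition \ref{prop:glue} then gives a domain in $\cC(N+2,m)$.
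\end{proof}

\subsection{Four lobes}
We now add blow-up points. Let $M_1=M_2=M$ and $M_3=M_4=\theta M$, with $\theta>0$ small. Put $b_1=5/4$, $b_2=2$, and
\[
c_{12}=M,\quad c_{13}=\theta Mb_1,\quad c_{14}=\theta Mb_2,\quad c_{34}=\tfrac12\theta^2M,\quad c_{23}=c_{24}=0.
\]
This matrix is attainable by Lemma \ref{lem:att}. With $a_1=0$, $a_2=\delta^2$ and unknowns $(x,y,w_1,w_2)$, system \eqref{eq:model} becomes
\begin{equation}\label{eq:four}
\begin{cases}
x^2+y+\theta(b_1w_1+b_2w_2)=t,\\
y^2+x=t+\delta^2,\\
w_1^2+b_1x+\frac\theta2w_2=t+a_3,\\
w_2^2+b_2x+\frac\theta2w_1=t+a_4.
\end{cases}
\end{equation}

\begin{prop}\label{prop:four}
There are $\delta,a_3,a_4$ such that \eqref{eq:four} is of type $(3,\{1,3,4\})$ for all small $\theta>0$.
\end{prop}

\begin{proof}
\textbf{Step 1.} \emph{The limit $\theta=0$.} Set
\[
R(x)=\sqrt{(x-\tfrac12)^2+\delta^2},\qquad\tau(x)=x^2+\tfrac12-R(x),\qquad\omega(x)=1-\frac1{2R(x)}.
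\]
On the sheet $y<1/2$, the first two equations give $y=\frac12-\sqrt{R^2+\theta(b_1w_1+b_2w_2)}$. Hence, on compact sets,
\begin{equation}\label{eq:t}
t=\tau(x)+\theta\,\omega(x)(b_1w_1+b_2w_2)+O(\theta^2).
\end{equation}
By \eqref{eq:two} with $A=B=1$, the function $\tau$ has a single critical point. It is nondegenerate and lies in $x<1/2$.

For $\delta=0$ we have $\tau=x^2+x$ if $x\le1/2$, and $\tau=x^2-x+1$ if $x\ge1/2$. For $b>1$, the function $\tau-bx$ then has a unique global minimum point, $x=(1+b)/2$, and $\omega=1-1/b$ there. As $\delta\to0$, $\tau$ converges uniformly on $\R$, and in $C^2$ away from $x=1/2$. So, for small $\delta>0$, each $\tau-b_ix$ has a unique global minimum point $r_i$, which is nondegenerate. Moreover
\[
r_1\to\tfrac98,\qquad r_2\to\tfrac32,\qquad\omega(r_1)\to\tfrac15,\qquad\omega(r_2)\to\tfrac12.
\]
Fix $\delta>0$ so small that $1<r_1<r_2$ and
\begin{equation}\label{eq:signs}
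J_1:=\omega(r_1)b_2-\tfrac12<0<J_2:=\omega(r_2)b_1-\tfrac12.
\end{equation}
This is possible, since the limits of $J_1$ and $J_2$ are $-1/10$ and $1/8$.

Choose $a_3,a_4$ so that $T_i(x):=\tau(x)-b_ix+a_{i+2}$ has minimum value zero, for $i=1,2$. For $\theta=0$, the solutions with $y<1/2$ are
\[
t=\tau(x),\qquad y=\tfrac12-R(x),\qquad w_i=\pm\sqrt{T_i(x)}.
\]
These curves are regular except at $x=r_1$ and $x=r_2$, where two of them meet. We call these points the \emph{gates}.

\medskip
\textbf{Step 2.} \emph{Resolution of the gates.} Consider a gate with $x=r_i$ and $w_i=0$. Let $j\ne i$ be the other index, so that $w_j$ has one of the two nonzero values $\bar w_j=\pm\sqrt{T_j(r_i)}$.

Near this point, omit from \eqref{eq:four} the equation containing $w_i^2$. The other three define a surface which depends smoothly on $\theta$ and has coordinates $(x,w_i)$. By \eqref{eq:t}, on this surface the omitted equation is $F=0$, where
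\[
F=w_i^2-T_i(x)-\theta\,\omega(x)b_iw_i-\theta\big(\omega(x)b_j-\tfrac12\big)w_j+O(\theta^2).
\]
For $\theta=0$, $F$ has a nondegenerate saddle at $(r_i,0)$, at level zero. For small $\theta$ its critical value is therefore
\begin{equation}\label{eq:crit}
-\theta J_i\bar w_j+O(\theta^2).
\end{equation}
Since $\tau'(r_i)=b_i>0$, we may use $(t,w_i)$ as coordinates instead. In them $F$ is strictly convex in $w_i$. The function $\psi(t)=\min_{w_i}F$ has $\psi''<0$, and its maximum is \eqref{eq:crit}. There are two cases, and in both the zero set of $F$ is regular.
\begin{itemize}
\item If $J_i\bar w_j>0$, then $\psi<0$. The zero set consists of two disjoint graphs over $t$, close to $w_i=\pm\sqrt{T_i}$. The gate is \emph{open}: the curve crosses it without bending, and $w_i$ has the same sign on both sides.
\item If $J_i\bar w_j<0$, then $\psi$ has two simple zeros. The zero set consists of two arcs, one on each side of the gate. Each joins $w_i=-\sqrt{T_i}$ to $w_i=\sqrt{T_i}$ and has exactly one bending point. The gate is \emph{closed}: the curve turns back and $w_i$ changes sign.
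\end{itemize}
By \eqref{eq:signs}, the gate at $r_1$ is open exactly when $w_2<0$, and the gate at $r_2$ is open exactly when $w_1>0$.

\medskip
\textbf{Step 3.} \emph{The route.} For $t\ge T$ we use the curves $\cE_I$, with $T$ independent of $\theta$. For $t\le T$ and away from the gates we use (R2). We follow the curve which comes from $\cE_\emptyset$, see Figure \ref{fig:route}.

It arrives from $x=-\infty$ with $w_1,w_2<0$ and bends at the minimum of $\tau$. It crosses $r_1$, which is open because $w_2<0$. At $r_2$ it finds the gate closed, because $w_1<0$. So it bends a second time and comes back with $w_2>0$. Now the gate at $r_1$ is closed. The curve bends a third time and moves to the right again, with $w_1>0$. This time the gate at $r_2$ is open, and the curve goes on to $x=+\infty$ with $w_1,w_2>0$ and $y<0$.

There are no other bending points, because $\tau'>0$ for $x\ge1/2$. The curve leaves along $\cE_{\{1,3,4\}}$, as claimed.
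\end{proof}

\begin{figure}[h]
\centering
\begin{tikzpicture}
\draw[gray,->] (-3.2,-0.6)--(6,-0.6) node[right]{$x$};
\draw[dashed] (0,-0.6) node[below]{$r_1$} -- (0,2.4);
\draw[dashed] (3,-0.6) node[below]{$r_2$} -- (3,2.4);
\draw[thick,->] (-3,0)--(2.45,0) arc(-90:90:0.45) -- (0.55,0.9) arc(270:90:0.45) -- (5.7,1.8);
\node at (-1.6,0.3) {$(-,-)$};
\node at (1.5,1.2) {$(-,+)$};
\node at (4.4,2.1) {$(+,+)$};
\end{tikzpicture}
\caption{The route through the gates, with the signs of $(w_1,w_2)$.}
\label{fig:route}
\end{figure}

\subsection{Proof of the main results}

\begin{proof}[Proof of Theorem \ref{thm1}]
(1) Suppose that $\cC(N,m)$ contains a smooth simply connected domain. By Lemma \ref{lem:two}, it contains one whose inertia $M$ is as large as we like. Take two copies of it as $D_1,D_2$, and two disks as $D_3,D_4$. The ratio $\theta=M_3/M$ is then small, and Propositions \ref{prop:four} and \ref{prop:glue} give a smooth simply connected domain in
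\[
\cC\big(3+(N-1),\,m+2\big)=\cC(N+2,m+2).
\]
Start from the disk, which lies in $\cC(1,1)$ by Lemma \ref{lem:disk}. Apply this operation $(m-1)/2$ times, and then Lemma \ref{lem:two} $(N-m)/2$ times. We obtain a smooth simply connected $\Omega\in\cC(N,m)$. Stability is Lemma \ref{lem:stab}.

(2) Let $p_1,\dots,p_n$ approach $n$ distinct points of $\p\Omega$, and extend $h$ by $1$ outside $\Omega$. Then $\log h\to0$ in $C^1_{\rm loc}(\Omega)$. By comparison with the disk through a Riemann map,
\[
1\le e^{2\pi G_\Omega(z,p)}\le1+C\,\frac{\dist(p,\p\Omega)}{|z-p|}.
\]
Since $q\alpha_j>-1$, it follows that $h\to1$ in $L^q$. Lemma \ref{lem:stab} gives $(\Omega,h)\in\cC(N,m)$.

(3) By Lemma \ref{lem:stab}, $(\Omega,h_\delta)\in\cC(N,m)$ for $h_\delta=|1+\delta z|^{2\alpha}$ and $\delta>0$ small. Fix such a $\delta$, and note that $h_\delta\in L^q_{\rm loc}(\C)$. Attach to $\Omega$ a thin channel containing the point $-1/\delta$, keeping the domain smooth and simply connected. If the channel is thin enough, the class does not change. The substitution $x=1+\delta z$ gives the result.
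\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Take a smooth simply connected $\Omega'\in\cC(N,m)$ and a conformal map $f\colon\Omega'\to\Omega$, which is smooth up to the boundary. Choose $c>0$ so small that the harmonic function $g=\log(|f'|^2/c)$ is positive on $\overline{\Omega'}$, and put $\Lambda=\int_{\p\Omega'}g$.

Divide $\p\Omega'$ into $n$ arcs, on each of which $g$ has integral $\Lambda/n$. Pick an interior point $o_j$ of each arc. Let $p_j'$ be the point on the inner normal at $o_j$, at distance $\Lambda/(4\pi\alpha n)$. If $\Pi'$ is the Poisson kernel of $\Omega'$, then, as $n\to\infty$,
\[
4\pi\alpha\sum_{j=1}^nG_{\Omega'}(z,p'_j)=\frac\Lambda n\sum_{j=1}^n\Pi'(z,o_j)+O(1/n)\to\int_{\p\Omega'}\Pi'(z,\cdot)\,g=g(z),
\]
locally uniformly in $\Omega'$. The weights
\[
\tilde h=c^{-1}|f'|^2\exp\Big(-4\pi\alpha\sum_jG_{\Omega'}(\cdot,p_j')\Big),
\]
extended by $1$, are uniformly bounded, and $\log\tilde h\to0$ in $C^1_{\rm loc}(\Omega')$. So $\tilde h\to1$ in $L^q$, and $(\Omega',\tilde h)\in\cC(N,m)$ for large $n$ by Lemma \ref{lem:stab}.

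Let $h$ be the weight \eqref{eq:h} on $\Omega$ with $p_j=f(p_j')$ and $\alpha_j=\alpha$. The map $(\mu,u)\mapsto(c\mu,u\circ f)$ identifies \eqref{eq:L} for $(\Omega,h)$ with \eqref{eq:L} for $(\Omega',\tilde h)$. It preserves the properties in Definition \ref{def:type}, so $\Gamma$ is of type $(N,m)$.
\end{proof}

\end{document}
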